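\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp conditions for global zero-lag synchronization via dynamical relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a relay is certain to synchronize two distant semiconductor lasers. In the Lang-Kobayashi model with gain saturation, we prove that below an explicit critical pump the outer lasers synchronize exponentially and without lag, from every initial state and for every delay, coupling strength and relay. The critical pump is the solitary threshold when the linewidth enhancement factor is at most $\sqrt3$, and is lower otherwise. At every higher pump, synchronization follows whenever the gains stay under an explicit ceiling, and a sufficiently pumped relay enforces this at all delays. Exact unsynchronized solutions show that neither the critical pump nor the ceiling can be raised. Below the critical pump, noise causes an error at most proportional to its strength, which rules out bubbling.
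\end{abstract}

\maketitle

Interacting oscillators tend to adjust their rhythms to one another \cite{pikovsky}, and they may do so without any lag even when signals take a long time to travel between them. Distant cortical areas are a well-known example \cite{roelfsema}. Direct coupling is often not enough: two semiconductor lasers facing each other settle into leader and laggard roles \cite{heil}. Fischer \emph{et al.}\ \cite{fischer} found, in experiments and simulations, that a third laser placed between them restores zero-lag synchronization, and the same motif was later studied in neuronal populations \cite{vicente}. This leaves a basic question: when is relaying guaranteed to work, whatever the distance and however the system is started?

Later theory has addressed small deviations from synchrony. Landsman and Schwartz \cite{landsman} treated the outer elements as two copies of one driven system, a viewpoint that we adopt, and analyzed the linear stability of optoelectronically coupled lasers. For coherent coupling, Flunkert \emph{et al.}\ \cite{bubbling} showed that relaying is fragile. Transversely unstable modes let weak noise trigger large bursts of desynchronization (bubbling), which in their simulations disappeared when the relay was pumped harder. General criteria for long delays \cite{universal,heiligenthal} are also local. They involve Lyapunov exponents that must be computed, or measured \cite{oliver}, for each attractor.

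Here we give conditions in closed form that hold for deviations of any size, and we prove that they are sharp. We use contraction analysis \cite{lohmiller}, with a state-dependent weight in the spirit of Ref.~\cite{leonov}. The new ingredient is a weight, depending on the carrier number alone, that works right up to the point where monochromatic injection can make the response of a laser multivalued. That static phenomenon is classical \cite{hui}. What we show is that no other signal, however pulsed or chaotic, can destroy synchronization earlier.

We consider the rate equations \cite{lang} of the chain in Ref.~\cite{fischer},
\begin{eqnarray}
\dot E_j&=&\tfrac12(1+i\alpha)(G_j-\gamma)E_j+F_j(t),\label{E}\\
\dot n_j&=&p_j-n_j-G_j|E_j|^2,\qquad G_j=\frac{n_j}{1+\epsilon|E_j|^2},\label{n}
\end{eqnarray}
where laser 2 is the relay and
\[
F_1=F_3=\kappa e^{-i\omega_0\tau}E_2(t-\tau),\qquad
F_2=\kappa e^{-i\omega_0\tau}[E_1(t-\tau)+E_3(t-\tau)].
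\]
Here $\alpha$ is the linewidth enhancement factor, $\gamma$ the photon decay rate, $\epsilon>0$ the saturation coefficient, $\kappa$ the coupling strength and $\tau$ the delay. In the notation of Ref.~\cite{fischer}, rates are measured in units of $\gamma_e$ and intensities in units of $\gamma_e/g$, with $n_j=g(N_j-N_0)/\gamma_e$ and $p_j=g[I_j/(e\gamma_e)-N_0]/\gamma_e$. We take $p_1=p_3=p>0$ and $p_2\ge0$. The solitary threshold is $p=\gamma$.

Equation~(\ref{n}) keeps $n_j$ bounded, so solutions exist for all $t\ge0$. For an outer laser, $\dot n\ge p$ when $n\le0$ and $\dot n\le p-n$ when $n\ge0$. The slab $0\le n\le\bar n$ is therefore forward invariant if $\bar n\ge p$, and every solution enters it if $\bar n>p$.

We write $X_j=(E_j,n_j)$ and say that a solution \emph{synchronizes} if $X_1(t)-X_3(t)\to0$ exponentially. With $a=\sqrt{1+\alpha^2}$, define the critical pump
\begin{equation}
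p_c=\begin{cases}\gamma,&|\alpha|\le\sqrt3,\\[2pt]
4(a-1)\gamma/a^2,&|\alpha|\ge\sqrt3,\end{cases}\label{pc}
\end{equation}
and, for $p\ge p_c$, the gain ceiling and intensity floor
\begin{equation}
G_*=\frac{2\gamma}{a+\sqrt{a^2-4(a-1)\gamma/p}},\qquad
S_*=\frac{p/G_*-1}{1+\epsilon}.\label{ceiling}
\end{equation}

\medskip\noindent\textbf{Theorem.}
{\itshape
(i) If $p<p_c$, every solution synchronizes, for all $p_2$, $\kappa$ and $\tau$. If $n_1(0),n_3(0)\in[0,p]$, then
\begin{equation}
\|X_1(t)-X_3(t)\|\le\rho^{-1}e^{-\rho t}\,\|X_1(0)-X_3(0)\|,\label{rate}
\end{equation}
where $\rho$ is the smaller root of $(1-\rho)(1-2\rho/\gamma)=p/p_c$. The norm, given below, does not depend on $p_2$, $\kappa$ or $\tau$.

(ii) If $p\ge p_c$, every solution with $\limsup_{t\to\infty}G_j<G_*$ for $j=1,3$ synchronizes. This holds in particular if $\liminf_{t\to\infty}|E_j|^2>S_*$ for $j=1,3$.

(iii) Let $p\ge p_c$ and $0<\kappa\le\gamma/(7\sqrt{a+1})$, and write $p_2=(1+\epsilon)\gamma\lambda^2$. Suppose that $\lambda$ exceeds a certain value, which is independent of $\tau$. Then (ii) applies to every solution whose initial history has the relay in its free-running steady state, and $0\le n_j\le p$, $|E_j|\le5\kappa\lambda/\gamma$ for $j=1,3$.

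(iv) Let $p>p_c$ and $b>G_*$, and let $p_2$ be arbitrary, for instance $p_2=p$. There are a coupling $\kappa$ and arbitrarily long delays for which the chain has a solution with constant, unequal outer intensities and $G_1,G_3<b$. There are also a coupling and arbitrarily long delays for which it has a transversely unstable synchronous solution with $G_1=G_3<b$.}
\medskip

For the laser parameters of Ref.~\cite{fischer}, where $\alpha=3$, Eq.~(\ref{pc}) gives $p_c\approx0.865\gamma$, or a current of $0.966\,I_{th}$. At $0.95\,I_{th}$ the guaranteed rate is about $0.05$~ns$^{-1}$. The network need not be dark in this regime, since the relay may be pumped at any level. Moreover, coupling lowered the lasing threshold by 5--10\% in the experiment of Ref.~\cite{fischer}, which is more than the 3.4\% needed here. At $1.07\,I_{th}$ one finds $G_*\approx0.40\gamma$, and $S_*$ is about 7.7 times the free-running intensity. Part (iii) allows couplings up to $34$~ns$^{-1}$, which includes the value $20$~ns$^{-1}$ used there.

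The proof rests on an estimate for a single driven laser. Let
\begin{equation}
Q_\rho(G)=\gamma-2\rho-aG+(1-\rho)(a-1)G^2/p .\label{Q}
\end{equation}
Note that $G_*$ is the smallest positive root of $Q_0$.

\medskip\noindent\textbf{Lemma.}
{\itshape
Let $0<\rho<1$ and $b>0$ be such that $Q_\rho\ge0$ on $[0,b]$. Put
\[
\Gamma=\gamma-2\rho,\quad \ell=1-\rho,\quad P=p/\ell,\quad
\beta=\min(b,2\Gamma/a),\quad w=a/(2\beta),
\]
and $\|(u,m)\|^2=|u|^2+wm^2/2$. Fix $\bar n$ with $p\le\bar n<\min(P,p/\rho)$. Let $X_1,X_3$ solve Eqs.~(\ref{E}) and (\ref{n}) with pump $p$, the same continuous input $F(t)$, and continuous perturbations $\xi_1(t),\xi_3(t)$ added to the right-hand sides. If both keep $0\le n\le\bar n$ and $G\le b$ for $t\ge0$, then, with $C=P/(P-\bar n)$,
\begin{eqnarray}
\|X_1(t)-X_3(t)\|&\le&Ce^{-\rho t}\|X_1(0)-X_3(0)\|\nonumber\\
&&+\,C\int_0^te^{-\rho(t-t')}\big(\|\xi_1(t')\|+\|\xi_3(t')\|\big)\,dt'.\label{iss}
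\end{eqnarray}}

To prove the Lemma, set $\chi=(a-1)/P$, so that $Q_\rho=\Gamma-aG+\chi G^2$. The hypothesis at small $G>0$ gives $\Gamma>0$. We first claim that
\begin{equation}
y:=\frac{a(G-\beta)^2}{2\beta}\le Q_\rho(G)\qquad(0\le G\le b).\label{y}
\end{equation}
Indeed, $Q_\rho-y=(\Gamma-a\beta/2)+(\chi-w)G^2$ is affine in $G^2$, and it is nonnegative at $G=0$ and at $G=\beta$. This settles the case $\beta=b$. If $\beta=2\Gamma/a$, the constant term vanishes, so the expression is nonnegative for all $G$.

We now construct the weight. Write $S=|E|^2$, $s=1/(1+\epsilon S)$ and $J=sS$. Then $0\le J<1/\epsilon$, $G=ns$, and $s=s(J):=\max(0,1-\epsilon J)$. For $0<n\le\bar n$ the carrier equation reads
\[
\dot n=-n\Delta,\qquad \Delta=J-J_0,\qquad J_0=p/n-1 .
\]
With $k=\chi n^2$, $d=\chi n(P-n)$ and $s_0=s(J_0)$, define
\begin{equation}
\theta(n)=\frac{s_0^2k}{\ell+J_0+s_0^2d/2},\qquad
A(n)=\exp\int_0^n\frac{\theta(n')}{n'}\,dn'.\label{theta}
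\end{equation}
Since $\ell+J_0=p/n-\rho>0$, the function $\theta$ is continuous and nonnegative. It vanishes near $n=0$, where $s_0=0$, so $A$ is $C^1$. Directly from the definitions,
\begin{equation}
d+k=(a-1)n,\qquad \ell d-J_0k=\rho k,\qquad \theta d/2\le k .\label{ids}
\end{equation}
If $\theta J_0>0$, then $d,k>0$ and $\theta J_0/2\le J_0k/d<\ell$. Hence, in all cases,
\[
L:=\ell+\theta\Delta/2>0 .
\]
Likewise $\theta/n\le2/(P-n)$, and integration gives $1\le A\le C^2$.

Next we show that infinitesimal deviations $(u,m)=(\delta E,\delta n)$ shrink wherever $G\le b$, when measured by $V=A(n)\|(u,m)\|^2$. Put $x={\rm Re}(Eu^*)$ and $v={\rm Re}[(1+i\alpha)Eu^*]$. The input drops out of the linearized equations, which give
\[
\frac{d|u|^2}{dt}=(G-\gamma)|u|^2+(sm-2\epsilon ns^2x)\,v,\qquad
\dot m=-(1+J)m-2ns^2x .
\]
Since $\dot A=-\theta\Delta A$, we obtain
\begin{eqnarray}
\frac{\dot V+2\rho V}{A}&=&-(\Gamma-G+\theta\Delta)|u|^2-w(L+J)m^2\nonumber\\
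&&-\,2\epsilon ns^2xv+sm\,(v-2wGx).\label{Vdot}
\end{eqnarray}
As a quadratic form in the real and imaginary parts of $Eu^*$, the product $-2xv$ has eigenvalues $-1\pm a$. Because $\epsilon sS=1-s$, the third term is at most $(a-1)G(1-s)|u|^2$. For the fourth term, the Cauchy-Schwarz inequality gives
\[
(v-2wGx)^2\le[(1-2wG)^2+\alpha^2]S|u|^2=4wKS|u|^2,\qquad K=(a-1)G+y .
\]
By Eq.~(\ref{y}), the remaining damping of the field satisfies
\begin{equation}
\Gamma-G-(a-1)G(1-s)+\theta\Delta=Q_\rho+s^2d+\theta\Delta\ \ge\ U:=y+s^2d+\theta\Delta .\label{U}
\end{equation}
Therefore
\begin{equation}
\frac{\dot V+2\rho V}{A}\le-U|u|^2-w(L+J)m^2+2\sqrt{wsJK}\,|u|\,|m| .\label{form}
\end{equation}
As $L+J>0$, it suffices to show that $U(L+J)\ge sJK$. Using $sK\le y+s^2(d+k)$ and Eq.~(\ref{ids}), we find
\begin{eqnarray}
U(L+J)-sJK&\ge&yL+s^2dL+\theta\Delta(L+J)-Js^2k\nonumber\\
&=&yL+\rho s^2k+\tfrac12\theta^2\Delta^2+\Delta\,T(J),\label{key}
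\end{eqnarray}
where
\[
T(J)=\theta(\ell+J)-s(J)^2\,(k-\theta d/2).
\]
At fixed $n$ the function $T$ is nondecreasing on the real line, and Eq.~(\ref{theta}) says precisely that $T(J_0)=0$. Thus $\Delta\,T(J)\ge0$, and every term in the last line of Eq.~(\ref{key}) is nonnegative. We conclude that $U\ge0$ and
\begin{equation}
\dot V\le-2\rho V\label{contr}
\end{equation}
wherever $G\le b$. The case $n=0$ follows by continuity.

A path joining two states with $G\le b$ may leave that region. To deal with this, we use $GS=(n-G)/\epsilon$ to write Eq.~(\ref{n}) as $\dot n=p-n-(n-G)/\epsilon$, and replace $G$ by $\min(G,b)$ in both equations. The resulting vector field $f(t,X)$ is locally Lipschitz in $X$, and $X_1,X_3$ remain its perturbed solutions. On the new branch, where $G\ge b$, we have $\dot n=-n\Delta_b$ with $\Delta_b=J_b-J_0$ and $J_b=(1-b/n)/\epsilon$. There
\[
\frac{\dot V+2\rho V}{A}=-(\Gamma-b+\theta\Delta_b)|u|^2-w\Big(\ell+\frac{\theta\Delta_b}2+\frac1\epsilon\Big)m^2 .
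\]
A state with the same $n$ and with $J=J_b$ has gain exactly $b$. Equation~(\ref{U}), $U\ge0$ and $L>0$ at that state show that both brackets are nonnegative. Hence Eq.~(\ref{contr}) holds throughout the slab.

It remains to pass to finite deviations. Let $D(t)$ be the least length $\int\sqrt V$ of a curve joining $X_1(t)$ to $X_3(t)$ within the slab. The slab is closed and convex and $1\le A\le C^2$, so a shortest Lipschitz curve $c$ exists and
\[
\|X_1-X_3\|\le D\le C\|X_1-X_3\| .
\]
For small $h>0$ the curve $c+hf(t,c)$ stays in the slab, because $-(1+1/\epsilon)n\le\dot n\le p-n$. At almost every point of $c$, the derivative of $f$ along $c$ equals that of a branch active at that point. By Eq.~(\ref{contr}) and compactness, the new curve has length at most $(1-\rho h)D+o(h)$. Its end points differ from $X_j(t+h)$ by $h\xi_j+o(h)$. The upper right derivative of $D$ is thus at most $-\rho D+C(\|\xi_1\|+\|\xi_3\|)$. Integration yields Eq.~(\ref{iss}) and proves the Lemma.

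Parts (i) and (ii) follow because $F_1=F_3$ along any solution of the chain, no matter how the outer lasers act back on the relay. In (i), the stated root lies in $(0,\min(1,\gamma/2))$ and gives $P=p_c\Gamma/\gamma$. Then
\[
Q_\rho=\frac{(2\Gamma-aG)^2}{4\Gamma}\quad(a\ge2),\qquad
Q_\rho=\frac{(\Gamma-G)[\Gamma-(a-1)G]}{\Gamma}\quad(a\le2).
\]
Both are nonnegative on $[0,P]$. We take $b=P$, which fixes the norm and makes $G\le b$ automatic in the slab. The choice $\bar n=p$ gives $C=1/\rho$ and Eq.~(\ref{rate}). A slightly larger $\bar n$ covers every solution after a finite time.

In (ii), choose $b$ with $\limsup G_j<b<G_*$. Since $Q_0>0$ on $[0,b]$, the Lemma applies after a finite time, with a small $\rho>0$ and some $\bar n>p$. If eventually $|E_j|^2\ge S_1>S_*$, then $J\ge J_1=S_1/(1+\epsilon S_1)$ and $\limsup n_j\le p/(1+J_1)$. This gives $\limsup G_j\le p/[1+(1+\epsilon)S_1]<G_*$, as required.

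For (iii), we show that a bright relay keeps the outer lasers above the intensity floor. Put $E_j=\lambda e_j$, $r=|e_2|$, $n_2=\epsilon\gamma\lambda^2q$, $z_0=(1+i\alpha)\gamma/2$ and $\eta=11\kappa^2/\gamma$. The bound on $\kappa$ gives
\begin{equation}
2(a+1)\eta/\gamma\le22/49 .\label{eta}
\end{equation}
All $O$-terms below refer to $\lambda\to\infty$ and are uniform in $t$ and $\tau$. Initially $r$ and $q$ equal $1+O(\lambda^{-2})$. As long as $1/2<r<2$, we have $\dot q=(1+1/\epsilon)(1-q)+O(\lambda^{-2})q$. Hence $q=1+O(\lambda^{-2})$ and $G_2=\gamma/r^2+O(\lambda^{-2})$. For the outer lasers $G_j|E_j|\le p/(2\sqrt\epsilon)$, so
\[
\dot e_j=-z_0e_j+F_1/\lambda+O(\lambda^{-1}),\qquad |F_1|/\lambda\le2\kappa .
\]
Since ${\rm Re}\,z_0=\gamma/2$, the bound $|e_j|\le5\kappa/\gamma$ is preserved for large $\lambda$. The relay then obeys
\[
\dot e_2=z_0(r^{-2}-1)e_2+\zeta,\qquad|\zeta|\le10\kappa^2/\gamma+O(\lambda^{-2})<\eta .
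\]
Its radial part shows that $r$ cannot leave the band $\frac\gamma2|r^{-1}-r|\le\eta$. By Eq.~(\ref{eta}) this band lies strictly inside $(1/2,2)$. The estimates therefore hold for all time, and $|\dot e_2|\le(a+1)\eta$. Finally, $W=e_j-F_1/(\lambda z_0)$ satisfies $\dot W=-z_0W-\dot F_1/(\lambda z_0)+O(\lambda^{-1})$, whence
\[
\liminf_{t\to\infty}|e_j|\ge\frac{\kappa}{|z_0|}\Big(\frac12-\frac{22}{49}\Big)-O(\lambda^{-1}).
\]
Thus $\liminf|E_j|^2>S_*$ for large $\lambda$, which proves (iii).

We turn to sharpness. An outer laser has the solution $E=Re^{i\nu t}$, with $S=|R|^2$, under the input $F=z(S)Re^{i\nu t}$, where
\[
z(S)=i\nu+\tfrac12(1+i\alpha)[\gamma-G(S)],\qquad G(S)=\frac p{1+(1+\epsilon)S}.
\]
The injected power is $H(S)=S|z(S)|^2$. With $B=-SG'(S)=G(1-G/p)$, its slope is $H'=|z|^2+B({\rm Re}\,z+\alpha\,{\rm Im}\,z)$. At a given $S$ we may choose $\nu$ so that ${\rm Im}\,z=-\alpha B/2$. Since $Q_0=\gamma-G-(a-1)B$, this gives
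\begin{equation}
4H'=(\gamma-G+B)^2-a^2B^2=Q_0\,(Q_0+2aB).\label{fold}
\end{equation}
The polynomial of the Lemma has reappeared. For $p>p_c$ its root $G_*$ is simple and smaller than $p$, so $B>0$ there. We can therefore pick $S_-$ with $G(S_-)\in(G_*,b)$ and $H'(S_-)<0$. After a small change of $\nu$, if necessary, we also have $\omega_0+\nu\ne0$. Since $H\to\infty$ as $S\to\infty$, there is $S_+>S_-$ with $H(S_+)=H(S_-)=:\Phi^2>0$. The input $\Phi e^{i\nu t}$ thus sustains both amplitudes $R_\pm=\Phi/z(S_\pm)$, and both gains are below $b$.

To close the loop, take $R_1=R_-$, $R_3=R_+$ and $R_2=\Phi e^{i\varphi}/\kappa$, with $\varphi=(\omega_0+\nu)\tau$. The only equation left is that of the relay,
\begin{equation}
\Phi\,z_2(\Phi^2/\kappa^2)=\kappa^2e^{-2i\varphi}(R_1+R_3),\label{loop}
\end{equation}
where $z_2$ is $z$ with pump $p_2$. The left side is bounded in $\kappa$ and has a nonzero limit as $\kappa\to0$. Also $R_1+R_3\ne0$, because $|R_1|\ne|R_3|$. Some $\kappa>0$ therefore makes the moduli equal, and the phases then agree for an arithmetic progression of delays. This is the unsynchronized solution in (iv).

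The same construction with $R_1=R_3=R_-$ gives a synchronous solution. In the rotating frame, its transverse perturbations obey an ordinary differential equation with a constant real $3\times3$ matrix. Eliminating the carrier variable by a Schur complement shows that the determinant is $-(1+J)$ times the Jacobian of the map $R\mapsto z(|R|^2)R$ (compare Ref.~\cite{martin}). It thus equals $-(1+J)H'(S_-)>0$. A real $3\times3$ matrix with positive determinant has a positive eigenvalue. This completes the proof of the Theorem.

We note that $\kappa$ can be prescribed in (iv) if the pump and detuning of the relay are free. One chooses $\varphi$ to make the right side of Eq.~(\ref{loop}) imaginary, $p_2$ to make $G_2=\gamma$, and the detuning to match the imaginary parts. Also, for $p>\gamma$, two free-running outer lasers in antiphase and a dark relay solve the equations for every $\kappa$, $\tau$ and $p_2$. Some restriction on the initial state, as in (iii), is then unavoidable.

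Equation~(\ref{iss}) also quantifies robustness. Any mismatch between the outer lasers can be included in $\xi_3$. As long as the bounds on $n$ and $G$ hold, the asymptotic error is at most $(C/\rho)\sup\|\xi_3\|$, with a factor independent of the delay. In regime (i) we may also add independent white noises of amplitude $\sigma$ to the field equations. Subtract from each $E_j$ the Ornstein-Uhlenbeck process $Z_j$ of unit damping driven by its noise. Since the equations are globally Lipschitz in $E$ on the slab, the remainder satisfies the Lemma with $\|\xi_j\|\le{\rm const}\,|Z_j|$. After the transient, every $L^k$ norm of the error with $k<\infty$ is therefore $O(\sigma)$, uniformly in $\kappa$ and $\tau$, and bubbling is excluded.

Parts (i) and (ii) use only the fact that two equal lasers receive the same light. They hold unchanged for a mirror, a mismatched laser or a whole network acting as the relay, and for any number of outer lasers. They also give sharp conditions for the consistency \cite{uchida,oliver} of a laser under arbitrary optical drive. If the delays from the relay are unequal, a time shift \cite{luecken} shows that the fields $e^{i\omega_0\tau_j}E_j(t+\tau_j)$ share one input. The lasers then synchronize with a lag of exactly $\tau_3-\tau_1$.

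In summary, we have found the exact pump level up to which relaying synchronizes two semiconductor lasers unconditionally, and the exact gain ceiling that replaces it at higher pumps. The results make no assumption about the common waveform and do not decide whether it is chaotic. Part (iii) is a rigorous counterpart of the stabilization seen in Ref.~\cite{bubbling}, although it requires a much brighter relay than was simulated there. We do not claim that three equally pumped, weakly coupled lasers above threshold, as in Ref.~\cite{fischer}, stay under the ceiling. Part (iv) shows that any guarantee beyond it must use more information about the coupling, the relay or the attractor.

\end{document}
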